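\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\rmlabel{\upshape({\itshape \roman*\,})}
\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\let\rho=\varrho
\let\setminus=\smallsetminus
\def\ra{\longrightarrow}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Monochromatic trees in random graphs with many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How dense must $G(n,p)$ be so that, in every $r$-colouring of its edges,
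$r$ monochromatic trees cover all vertices? Buci\'c, Kor\'andi, and Sudakov
located the exponent of this threshold up to a factor of order $\sqrt r$.
We determine it asymptotically: the threshold is $n^{-(2+o(1))/2^r}$, where
$o(1)$ tends to zero with growing~$r$. The same holds for covering all but
$O(\ln n)$ vertices by $r$ vertex disjoint monochromatic trees. For covers by
trees of distinct colours we obtain an exact answer for every $r\geq2$. In the
random graph process this property appears at the moment when every $2^{r-1}$
vertices have a joint neighbour.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph and $r\geq2$. We write $G\ra\Sigma_r$ if every
$r$-colouring of~$E$ admits monochromatic trees $T_1,\dots,T_r\subseteq G$ with
\[
	V(T_1)\cup\dots\cup V(T_r)=V\,.
\]
If the trees can always be chosen to be vertex disjoint, we write $G\ra\Pi_r$,
and if $T_i$ can always be chosen to have colour~$i$, we write
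$G\ra\Sigma^*_r$. The empty graph and single vertices count as trees of any
colour.

Bal and DeBiasio~\cite{BD} conjectured that \emph{asymptotically almost surely
$($a.a.s.$)$} we have $G(n,p)\ra\Pi_r$ once $p>(1+\eps)(r\ln n/n)^{1/r}$.
Kohayakawa, Mota, and Schacht~\cite{KMS} proved that $(\ln n/n)^{1/2}$ is indeed
the threshold for two colours. They also presented a colouring due to Ebsen,
Mota, and Schnitzer that refutes the conjecture for $r\geq3$, even for covers,
and they asked for the threshold for general~$r$.

Later work concentrated on the covering property. For three colours, following
a bound of Kohayakawa, Mendon\c ca, Mota, and Sch\"ulke~\cite{KMMS}, Brada\v c
and Buci\'c~\cite{BB} showed that its threshold is $(\ln n/n)^{1/4}$. For
general~$r$ the best bounds were those of Buci\'c, Kor\'andi, and
Sudakov~\cite{BKS}, who placed the threshold for $G(n,p)\ra\Sigma_r$ between
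\begin{equation}\label{eq:BKS}
	\Big(\frac{\ln n}{n}\Big)^{4\sqrt r/2^{r}}
	\qquad\text{and}\qquad
	\Big(\frac{\ln n}{n}\Big)^{1/2^{r}}.
\end{equation}
Our main result improves both bounds and shows that the correct exponent is
$(2+o(1))/2^r$.

\begin{theorem}\label{thm:main}
	There is an absolute constant $C$ such that the following holds for
	every $r\geq2$ and $\eps>0$, where $k=2^{r-1}$.
	\begin{enumerate}[label=\alabel]
	\item\label{it:upper} If $p\geq(1+\eps)\big(\frac{k\ln n}{n}\big)^{1/k}$,
		then a.a.s.\ $G(n,p)\ra\Sigma_r$.
	\item\label{it:lower} If $r$ is sufficiently large,
		$k'=\big(1-\frac{C\ln^3r}{r}\big)k$, and $p\leq n^{-1/k'}$, then
		a.a.s.\ $G(n,p)$ has an $r$-colouring in which any $r$ monochromatic
		trees miss at least $n^{\delta}$ vertices, where $\delta=\delta(r)>0$.
	\end{enumerate}
\end{theorem}

For $r=2$ and $r=3$ the bound in~\ref{it:upper} has the order of the known
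thresholds. We deduce it from an exact result for trees of distinct colours, a
variant introduced in~\cite{BD}.

\begin{theorem}\label{thm:hit}
	Let $r\geq2$ and $k=2^{r-1}$. A.a.s.\ the first graph $G$ in the random
	graph process with $G\ra\Sigma^*_r$ is the first graph in which every $k$
	vertices have a joint neighbour. In particular,
	$\big(\frac{k\ln n}{n}\big)^{1/k}$ is a sharp threshold for
	$G(n,p)\ra\Sigma^*_r$.
\end{theorem}

Thus, for this variant the formula proposed by Bal and DeBiasio is correct,
including the constant, once $r$ is replaced by~$2^{r-1}$.

Part~\ref{it:lower} of Theorem~\ref{thm:main} is also a lower bound for the
partition property. We match it up to an exceptional set of logarithmic size.

\begin{theorem}\label{thm:disjoint}
	For every $r\geq2$ there is a constant $C_r$ such that for
	$p\gg\big(\frac{\ln n}{n}\big)^{1/(2^{r-1}+1)}$ a.a.s.\ every
	$r$-colouring of $G(n,p)$ admits $r$ vertex disjoint monochromatic trees
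	of distinct colours that cover all but at most $C_r\ln n$ vertices.
\end{theorem}

Bal and DeBiasio obtained disjoint trees missing $O(\ln n/p)$ vertices already
for $p\gg(\ln n/n)^{1/r}$. By Theorems~\ref{thm:main} and~\ref{thm:disjoint},
the number of missed vertices drops from a power of~$n$ to $O(\ln n)$ at
$p=n^{-(2+o(1))/2^r}$. We do not remove the exceptional set, so we prove no
upper bound for the threshold of $G(n,p)\ra\Pi_r$ itself.

The gap in~\eqref{eq:BKS} stems from a partite version of a Helly-type problem
of Erd\H os, Hajnal, and Tuza~\cite{EHT}. A \emph{transversal cover} of a set
of edges in an $s$-partite $s$-uniform hypergraph consists of one vertex from
each class and intersects all those edges. It was shown in~\cite{BKS} that the
cover number is at most~$s$ if any $2^s$ edges have a transversal cover, while
the examples given there show that order $2^s/\sqrt s$ edges are needed.
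Our lower bound rests on the fact that $2^s$ is asymptotically optimal.

\begin{theorem}\label{thm:helly}
	For every sufficiently large $s$ there is an $s$-partite $s$-uniform
	hypergraph with cover number greater than~$s$ in which any
	$\big(1-O(\frac{\ln^3s}{s})\big)2^s$ edges have a transversal cover.
\end{theorem}

The proof of Theorem~\ref{thm:main} occupies Section~\ref{sec:proof}. For the
upper bound in Section~\ref{sec:upper} we represent vertices by vectors in a
space of dimension~$2^r$. Large vertex sets in a random graph are joined by an
edge, and this confines the frequent vectors to a subspace of half that
dimension. For the lower bound we construct in Section~\ref{sec:perm} a family
of almost~$2^s$ permutations, using a queue and Hamming codes, and we turn it
into a colouring in Section~\ref{sec:lower}. Theorem~\ref{thm:disjoint} is
proved in Section~\ref{sec:disjoint}. We start with some tools in
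Section~\ref{sec:prelim}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $r$ is fixed and $n$ is sufficiently large. For a vertex set~$T$ we
denote by $N(T)$ the set of \emph{joint neighbours} of~$T$, i.e., of vertices
adjacent to every vertex in~$T$. For another set $A$, we let $N(T,A)$ consist
of those vertices in $N(T)$ that have a neighbour in~$A$.

A \emph{word} of length $r$ is a sequence $u=(u_1,\dots,u_r)$ of arbitrary
letters. Two words \emph{meet} if they agree in some coordinate. As
in~\cite{BKS,BB}, words give rise to colourings.

\begin{fact}\label{fact:colour}
	Suppose every vertex $v$ of $G$ is assigned a word $\psi(v)$ of length~$r$
	and the words of adjacent vertices meet. Colour every edge by a coordinate
	in which the two words agree. Then $\psi(v)_i$ is constant on every tree of
	colour~$i$.\qed
\end{fact}

Given finitely many words of length $r$, we identify their letters with
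distinct real numbers and set
\[
	\hat u=(1,u_1)\otimes\dots\otimes(1,u_r)\in(\RR^2)^{\otimes r}.
\]
Note that $\hat u\neq0$. The $r$-th tensor power of the determinant on~$\RR^2$
is a non-degenerate bilinear form, symmetric or antisymmetric, with
\[
	\langle\hat u,\hat v\rangle=\prod_{i=1}^r(v_i-u_i)\,.
\]
Hence $u$ and $v$ meet if and only if $\langle\hat u,\hat v\rangle=0$.
Moreover, $\dim\Lambda+\dim\Lambda^\perp=2^r$ for every subspace~$\Lambda$.
Consequently, if $\Lambda$ is spanned by the vectors of pairwise meeting words,
then
\begin{equation}\label{eq:iso}
	\Lambda\subseteq\Lambda^\perp
	\qquad\text{and}\qquad
	\dim\Lambda\leq2^{r-1}.
\end{equation}
This kind of linear algebra goes back to Lov\'asz~\cite{Lo} and Alon~\cite{Al},
and Scott and Wilmer~\cite{SW} used self-annihilating subspaces of the exterior
algebra in the spirit of~\eqref{eq:iso}. The bound $2^r$ in the next lemma is
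the one used in~\cite{BKS}.

\begin{lemma}\label{lem:helly}
	Let $U$ and $E$ be finite non-empty sets of words of length~$r$. Let
	$d=2^{r-1}$ if the words in~$U$ pairwise meet, and $d=2^r$ otherwise. If
	for any at most $d$ words in~$E$ some word in~$U$ meets all of them, then
	some word in $U$ meets every word in~$E$.
\end{lemma}
\begin{proof}
	The span $\Lambda$ of $\{\hat u\colon u\in U\}$ has dimension at most~$d$.
	So among the functionals $\langle\hat e,\cdot\rangle$ on~$\Lambda$, where
	$e\in E$, at most $d$ span all the others. If $\hat u$ is annihilated by
	those, then it is annihilated by all.
\end{proof}

Next we collect the properties of random graphs that we need. The first one is
well known.

\begin{fact}\label{fact:joint}
	Let $k\geq2$ and $\lambda>0$ be fixed and $np^k=\lambda\ln n$. If
	$\lambda>k$, then a.a.s.\ every $k$ vertices of $G(n,p)$ have a joint
	neighbour. If $\lambda<k$, then a.a.s.\ some $k$ vertices have none.
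\end{fact}
\begin{proof}
	The number $X$ of $k$-sets with no joint neighbour has expectation
	$(1+o(1))\binom nkn^{-\lambda}$. Two distinct $k$-sets are both counted
	with probability at most
	$(1-2p^k+p^{k+1})^{n-2k}=(1+o(1))n^{-2\lambda}$. Thus
	$\EE X^2\leq\EE X+(1+o(1))(\EE X)^2$, and the assertions follow from the
	inequalities of Markov and Chebyshev.
\end{proof}

\begin{lemma}\label{lem:gnp}
	For every $k\geq2$ there is $c>0$ such that for $np^k=(k-1/4)\ln n$ and
	$a=\lceil\sqrt{\ln n}/p\rceil$ a.a.s.\ $G\in G(n,p)$ has the following
	properties.
	\begin{enumerate}[label=\rmlabel]
	\item\label{it:expand} For every $(k-1)$-set $T$ and every
		$A\subseteq V\setminus T$ with $2\leq|A|\leq1/(10p)$ we have
		$|N(T,A)|\geq c|A|\ln n$.
	\item\label{it:edge} For all $(k-1)$-sets $T$ and $T'$, there is an edge
		between any two disjoint sets $A\subseteq N(T)$ and
		$A'\subseteq N(T')$ of size at least~$2a$.
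	\end{enumerate}
\end{lemma}
\begin{proof}
	For~\ref{it:expand} fix $T$ and $A$ and put $j=|A|$. Then
	$X=|N(T,A)\setminus A|$ is binomially distributed with mean
	$\mu=(n-k+1-j)p^{k-1}(1-(1-p)^j)$. Since $jp\leq1/10$, we have
	\[
		\Big(\frac{k+1}2+0.14\Big)j\ln n
		\leq0.94\Big(k-\frac14\Big)j\ln n\leq\mu\leq kj\ln n\,.
	\]
	We apply Chernoff's inequality in the form
	$\PP(X\leq t)\leq\mathrm e^{-\mu}(\mathrm e\mu/t)^t$ for $0<t\leq\mu$
	(see~\cite[Theorem~2.1]{JLR}) with $t=cj\ln n$. If $c$ is so small that
	$c\ln(\mathrm ek/c)\leq0.04$, then this gives
	$\PP(X\leq t)\leq n^{-j(k+1)/2-j/10}$. For $j\geq2$ there are at most
	$n^{k-1+j}\leq n^{j(k+1)/2}$ choices of $T$ and~$A$. So~\ref{it:expand}
	fails with probability at most $\sum_{j\geq2}n^{-j/10}=o(1)$.

	If~\ref{it:edge} fails, then we may shrink $A$ and $A'$ to sets of
	size~$a$ that avoid $T\cup T'$. The expected number of such configurations
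	is at most
	\[
		n^{2k}\Big(\frac{\mathrm enp^{k-1}}{a}\Big)^{2a}\mathrm e^{-pa^2}
		\leq n^{2k}\exp\Big(2a\ln\big(\mathrm ek\sqrt{\ln n}\big)-a\sqrt{\ln n}\Big)
		=o(1)\,,
	\]
	because $a$ grows like a power of~$n$.
\end{proof}

In Section~\ref{sec:disjoint} we also use the lemma on paths of length three
from the proof of the Balog--Szemer\'edi--Gowers theorem (see~\cite{SSV}
and~\cite[Section~6.4]{TV}).

\begin{lemma}\label{lem:BSG}
	For every $\delta>0$ there is $\gamma\in(0,1)$ with the following property.
	Every bipartite graph with classes $X$ and $X'$ and at least
	$\delta|X||X'|$ edges contains sets $A\subseteq X$ and $A'\subseteq X'$
	with $|A|\geq\gamma|X|$ and $|A'|\geq\gamma|X'|$ such that any $a\in A$ and
	$a'\in A'$ are joined by at least $\gamma|X||X'|$ walks of length three.
\end{lemma}

\section{Proof of the main result}
\label{sec:proof}

\subsection{Trees of distinct colours}
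\label{sec:upper}

In this subsection we prove Theorem~\ref{thm:hit}, which contains
Theorem~\ref{thm:main}~\ref{it:upper}. It follows from two deterministic
propositions. We set $k=2^{r-1}$.

\begin{proposition}\label{prop:cover}
	Let $G_0\subseteq G$ be graphs on the same set $V$ of $n$ vertices, where
	$n$ is large. If $G_0$ has the properties in Lemma~\ref{lem:gnp} and every
	$k$ vertices have a joint neighbour in~$G$, then $G\ra\Sigma^*_r$.
\end{proposition}

The reduction to boundedly many types in the proof is taken from~\cite{BB},
and the repeated use of expansion follows an idea from~\cite{BKS}.

\begin{proof}
	Let $p$, $a$, and $c$ be as in Lemma~\ref{lem:gnp}. The sets $N(T)$ and
	$N(T,A)$ refer to~$G_0$. Suppose that some colouring of~$G$ admits no cover
	by trees of distinct colours.

	Let $w(v)$ be the word whose $i$-th letter is the component of colour~$i$
	containing~$v$. No word $w(v)$ meets all the words $w(x)$ with $x\in V$.
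	By Lemma~\ref{lem:helly} there is a set $F$ of at most $2^r$ vertices such
	that no $w(v)$ meets all $w(x)$ with $x\in F$. The \emph{type}~$\psi(v)$
	arises from $w(v)$ by replacing every component disjoint from~$F$ by the
	letter~$*$. There are at most $(2^r+1)^r$ types, and the types of adjacent
	vertices meet. Since $\psi(x)=w(x)$ for $x\in F$,
	\begin{equation}\label{eq:notype}
		\text{no vertex has a type that meets the types of all vertices.}
	\end{equation}

	Call a type \emph{heavy} if for some $(k-1)$-set $T$ at least $2a$ vertices
	in $N(T)$ have this type. By property~\ref{it:edge}, heavy types pairwise
	meet. Let $b=\lfloor1/(10p)\rfloor$. As $cb\ln n\geq2a(2^r+1)^r$,
	property~\ref{it:expand} shows that for disjoint sets with $|T|=k-1$ and
	$|A|=b$
	\begin{equation}\label{eq:heavy}
		\text{$N(T,A)$ contains a vertex of heavy type.}
	\end{equation}

	Let $\Lambda$ be the span of the vectors of the heavy types, and for
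	$v\in V$ let $f_v$ be the functional $\langle\hat\psi(v),\cdot\rangle$
	on~$\Lambda$. For every $(k-1)$-set $T$, assertion~\eqref{eq:heavy}
	provides a heavy type $u$ with $f_t(\hat u)=0$ for all $t\in T$, whereas
	by~\eqref{eq:notype} some $v$ has $f_v(\hat u)\neq0$. So the functionals
	$f_v$ span a space of dimension at least~$k$. In view of~\eqref{eq:iso}
	this forces
	\[
		\dim\Lambda=k\qquad\text{and}\qquad\Lambda=\Lambda^\perp.
	\]
	Call a $k$-set of vertices a \emph{basis} if its functionals are linearly
	independent, and fix a basis~$B$.

	\begin{claim}\label{claim:basis}
		If $z$ is a joint neighbour in $G$ of some basis, then
		$\hat\psi(z)\notin\Lambda$, and $(B\setminus\{v\})\cup\{z\}$ is a basis
		for some $v\in B$.
	\end{claim}
	\begin{proof}
		If $\hat\psi(z)$ were in $\Lambda$, then it would be annihilated by $k$
		independent functionals on~$\Lambda$, although it is not zero. So
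		$\hat\psi(z)\notin\Lambda=\Lambda^\perp$. This means $f_z\neq0$, and
		the exchange lemma yields~$v$.
	\end{proof}

	A \emph{fan} of size $|A|$ is a pair $(T,A)$ with $|T|=k-1$ such that
	$T\cup\{v\}$ is a basis for every $v\in A$. The basis $B$ has a joint
	neighbour~$z$ in~$G$, and $z\notin B$. Hence Claim~\ref{claim:basis} gives
	a fan $(B\setminus\{v\},\{v,z\})$ of size two.

	Let $(T,A)$ be a fan with $2\leq|A|\leq b$. Every vertex in $N(T,A)$ is a
	joint neighbour of a basis. By Claim~\ref{claim:basis},
	property~\ref{it:expand}, and the pigeonhole principle, there is a fan
	$(B\setminus\{v\},A')$ with $|A'|\geq c|A|\ln n/k>|A|$. Iterating, we
	arrive at a fan $(T,A)$ of size~$b$. Now~\eqref{eq:heavy} yields a joint
	neighbour of a basis whose vector lies in~$\Lambda$, contrary to
	Claim~\ref{claim:basis}.
\end{proof}

For the converse we adapt an example from~\cite{BD}.

\begin{proposition}\label{prop:nocover}
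	If $G$ has $n$ vertices, maximum degree at most $n-2k$, and a set $S$ of $k$
	vertices with no joint neighbour, then $G\ra\Sigma_r^*$ fails.
\end{proposition}
\begin{proof}
	Write $S=\{s_x\colon x\in\{0,1\}^{r-1}\}$ and assign the word $(x,1)$
	to~$s_x$. Every other vertex picks a non-neighbour $s_x$ and receives the
	word $(\bar x,0)$, where the bar denotes the complementary string. Each
	$s_x$ has at least $k$ non-neighbours outside~$S$, so we can arrange that
	all words in $\{0,1\}^r$ occur. The words of adjacent vertices meet, and we
	colour $G$ as in Fact~\ref{fact:colour}. Given trees $T_1,\dots,T_r$ of
	colours $1,\dots,r$, choose $z\in\{0,1\}^r$ such that all vertices of~$T_i$
	have $i$-th letter~$z_i$. A vertex with the word $\bar z$ is not covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
	Generate the process from independent uniform labels in $[0,1]$ on the
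	pairs of vertices. Let $G_0$ and $G_1$ consist of the pairs with label at
	most $p_0$ and~$p_1$, respectively, where $np_0^k=(k-1/4)\ln n$ and
	$np_1^k=(k+1)\ln n$. Let $G$ be the first graph in which every $k$ vertices
	have a joint neighbour. By Fact~\ref{fact:joint}, a.a.s.\
	$G_0\subseteq G\subseteq G_1$. Furthermore, a.a.s.\ $G_0$ has the
	properties in Lemma~\ref{lem:gnp} and $G_1$ has maximum degree~$o(n)$. Then
	Proposition~\ref{prop:cover} applies to~$G$, and
	Proposition~\ref{prop:nocover} applies to all earlier graphs. The sharp
	threshold follows from Fact~\ref{fact:joint}.
\end{proof}

\subsection{A family of permutations}
\label{sec:perm}

Consider an array of cells with $s$ rows and $s$ columns. A \emph{pattern} is a
set of cells with at most one cell in each row, and a \emph{permutation} is a
set with exactly one cell in each row and in each column. Given a family $U$ of
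permutations, we call a pattern \emph{admissible} if it is disjoint from at
most one member of~$U$.

\begin{proposition}\label{prop:perm}
	For every sufficiently large $s$ there is a family $U$ of
	$\big(1-O(\frac{\ln^3s}{s})\big)2^s$ permutations such that every set of at
	most~$s$ cells is disjoint from some admissible pattern.
\end{proposition}

We first explain the idea. Suppose the members of $U$ are built row by row,
with a choice between two cells in each row. The cells rejected while building
one permutation form an admissible pattern. Such a pattern can be steered
around a given set~$Z$, unless $Z$ contains both cells on offer at some point.
To exclude this, we arrange that of two competing columns the first is used
soon if it is rejected, while the second is used only much later. This needs a
stock of unused columns until the very end. We dispose of that stock in rows
that were left empty, and Hamming codes allow us to leave rows empty at almost
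no cost in~$|U|$.

\begin{proof}[Proof of Proposition~\ref{prop:perm}]
	Set $L=\lceil2\log_2s\rceil$ and $g=2L+2$. Let $m$ be the largest number of
	the form $2^d-1$ with $gm\leq s/(40L)$, and let $h=gm$. Note that
	\begin{equation}\label{eq:m}
		m+1>\frac{s}{80Lg}\,.
	\end{equation}
	Let $D\subseteq\{0,1\}^m$ be the Hamming code. Thus $|D|=2^m/(m+1)$, no two
	strings in~$D$ differ in just one position, and every string outside $D$
	has a unique position whose change moves it into~$D$.

	We split the rows into two \emph{halves} of sizes $\lfloor s/2\rfloor$ and
	$\lceil s/2\rceil$, and likewise the columns. The following definitions are
	made separately for each half. Let the half have $N+h$ rows and $N+h$
	columns.
	\begin{itemize}
	\item The rows are divided into $h$ \emph{head rows}, which form $g$
		\emph{groups} of size~$m$, and $N$ \emph{body rows}, numbered
		$1,\dots,N$.
	\item For every head row $i$ we reserve two \emph{head columns} $c(i,0)$
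		and $c(i,1)$. The other $N-h$ columns are \emph{ordinary}.
	\item The first $4hL\leq s/10$ body rows are divided into $2h$ intervals of
		length~$2L$, one for each head column~$c$. We call this interval the
		\emph{period} $P(c)$ of~$c$.
	\end{itemize}

	A \emph{seed} for the half is a pair $(y,x)$ of the following kind. The
	string $y\in\{0,1\}^h$ is indexed by the head rows, and its restriction to
	each group lies outside~$D$. The string $x\in\{0,1\}^N$ does not contain $L$
	consecutive zeros. In every group there is a unique row at which a change
	of $y$ produces a string from~$D$. We call this row the \emph{hole} of the
	group.

	\subsection*{First stage: building the permutations}
	Fix a seed $(y,x)$ for one half. In every head row $i$ that is not a hole
	we select the cell $(i,c(i,y_i))$. The $h+g$ head columns not used here are
	\emph{spare}. In particular, both head columns of a hole are spare.

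	We arrange the spare and the ordinary columns in a list
	$w_1,\dots,w_{N+g}$. For this we keep one \emph{current} column and a
	\emph{queue}. Initially a fixed ordinary column is current, and the other
	ordinary columns form the queue in a fixed order. In step $t=1,\dots,N$ let
	$a_t$ be the current column and let $b_t$ be the column at the front of the
	queue.
	\begin{itemize}
	\item If $x_t=0$, set $w_t=b_t$ and remove $b_t$ from the queue.
	\item If $x_t=1$, set $w_t=a_t$ and move $b_t$ to the back of the queue. If
		$t$ lies in the period of a spare column that has not been current yet,
		then this column becomes current. Otherwise, the column now at the
		front leaves the queue and becomes current.
	\end{itemize}
	After step $N$ we let $w_{N+1}$ be the current column and
	$w_{N+2},\dots,w_{N+g}$ the queue, from front to back. Observe that $a_t$
	and $b_t$ are distinct and depend only on $y$ and $x_1,\dots,x_{t-1}$.

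	\begin{claim}\label{claim:queue}
		The list is well defined and has the following properties.
		\begin{enumerate}[label=\alabel]
		\item\label{it:period} Every spare column $c$ equals $w_t$ for some
			$t\in P(c)$.
		\item\label{it:soon} If $x_t=0$, then
			$a_t\in\{w_{t+1},\dots,w_{t+L}\}$.
		\item\label{it:late} If $x_t=1$, then
			$b_t\in\{w_{t+L+1},\dots,w_{N+g}\}$.
		\end{enumerate}
	\end{claim}
	\begin{proof}
		A step shortens the queue by at most one. So during the first $4hL$
		steps its length is at least $N-h-1-4hL\geq g-1$. In every period $x$
		has at least two ones. A spare column becomes current at the first one
		in its period and enters the list at the second, which
		proves~\ref{it:period}. Consequently, after a step $t\geq4hL$ the queue
		has length $N+g-t-1$. Its length is therefore never below $g-1$, and it
		equals $g-1$ at the end.

		If $x_t=0$, then $a_t$ enters the list at the next one of~$x$, or in
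		position $N+1$ if there is none. As $x$ has no $L$ consecutive zeros,
		this gives~\ref{it:soon}.

		If $x_t=1$, then after step $t$ at least $g-2=2L$ columns precede $b_t$
		in the queue. Every later step takes at most two columns from the
		front, and the end of the list respects the order of the queue. Hence
		$b_t$ is none of the next $L$ entries, and~\ref{it:late} follows.
	\end{proof}

	Now take a seed for each of the two halves. For each half, in addition to
	the cells in the head rows selected above, we select
	\begin{itemize}
	\item the cell in column $w_t$ and body row $t$, for $t=1,\dots,N$, and
	\item the cell in column $w_{N+j}$ and the hole of the $j$-th group of the
		\emph{other} half, for $j=1,\dots,g$.
	\end{itemize}
	The result is a permutation. Let $U$ be the family of all permutations
	obtained in this way.

	For a seed $(y,x)$ of one half, let $w'_t$ be the column rejected in
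	step~$t$, so that $\{w_t,w'_t\}=\{a_t,b_t\}$. For $0\leq t\leq N$ we define
	the pattern
	\[
		e_t(y,x)=\big\{(i,c(i,1-y_i))\colon\text{$i$ is a head row of this half}\big\}
		\cup\big\{(\tau,w'_\tau)\colon1\leq\tau\leq t\big\}\,.
	\]

	\begin{claim}\label{claim:decode}
		A permutation built with the seed $(y',x')$ in this half is disjoint
		from $e_t(y,x)$ if and only if $y'=y$ and $x'_\tau=x_\tau$ for all
		$\tau\leq t$.
	\end{claim}
	\begin{proof}
		In the holes of $y'$ the permutation uses columns of the other half.
		Hence it is disjoint from $e_0(y,x)$ if and only if $y$ and $y'$ agree
		outside these holes. In that case they also agree at each hole, since
		otherwise the restriction of $y$ to the group would lie in~$D$. This
		settles the case $t=0$. If $y'=y$ and $x'$ agrees with $x$ before
		position~$t$, then both seeds lead to the same $a_t$ and~$b_t$, and the
		permutation avoids $(t,w'_t)$ precisely if $x'_t=x_t$. The claim
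		follows by induction.
	\end{proof}

	Claim~\ref{claim:decode} with $t=N$ shows that distinct pairs of seeds give
	distinct permutations. A random $x$ contains $L$ consecutive zeros with
	probability at most $s2^{-L}\leq1/s$. Together with~\eqref{eq:m} we obtain
	\[
		|U|\geq\Big(1-\frac{2g}{m+1}-\frac2s\Big)2^s
		=\Big(1-O\Big(\frac{\ln^3s}{s}\Big)\Big)2^s.
	\]

	\subsection*{Second stage: avoiding a given set}
	Suppose for a contradiction that a set $Z$ of at most $s$ cells intersects
	every admissible pattern. A full column is a pattern that intersects every
	permutation. Therefore
	\begin{equation}\label{eq:onecell}
		\text{$Z$ has exactly one cell in every column.}
	\end{equation}

	\begin{claim}\label{claim:avoid}
		For each half and every $0\leq t\leq N$ there is a seed $(y,x)$ such
		that $e_t(y,x)$ is disjoint from~$Z$.
	\end{claim}
	\begin{proof}
		We begin with $t=0$. Call a head column $c(i,\xi)$ of this half
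		\emph{marked} if $Z$ contains the cell $(i,c(i,\xi))$. Since periods are
		pairwise disjoint,
		\[
			e=\bigcup_{c\text{ marked}}P(c)\times\{c\}
		\]
		is a pattern, and by~\eqref{eq:onecell} it is disjoint from~$Z$. So $e$
		is not admissible, and some member of $U$ is disjoint from~$e$. Let
		$(y,x)$ be its seed in this half. By
		Claim~\ref{claim:queue}~\ref{it:period}, no marked column is spare for
		this seed. All the columns $c(i,1-y_i)$ are spare, so none of them is
		marked. In other words, $e_0(y,x)$ is disjoint from~$Z$.

		Now let $t\geq1$ and suppose that $e_{t-1}(y,x)$ is disjoint from~$Z$.
		We show that
		\begin{equation}\label{eq:notboth}
			\text{$Z$ does not contain both $(t,a_t)$ and $(t,b_t)$.}
		\end{equation}
		For $\tau\leq N$ let $R_\tau$ consist of body row~$\tau$, and for
		$1\leq j\leq g$ let $R_{N+j}$ be the $j$-th group of the other half.
		Every member of $U$ places the $\tau$-th column of its list in a row
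		from~$R_\tau$. The sets $R_{t+1},\dots,R_{N+g}$ are pairwise disjoint,
		and they contain neither row~$t$ nor a row used by $e_{t-1}(y,x)$. Thus
		\[
			e'=e_{t-1}(y,x)\ \cup
			\bigcup_{\tau=t+1}^{t+L}R_\tau\times\{a_t\}\ \cup
			\bigcup_{\tau=t+L+1}^{N+g}R_\tau\times\{b_t\}
		\]
		is a pattern. By Claim~\ref{claim:decode}, a member of $U$ that is
		disjoint from $e_{t-1}(y,x)$ has the same columns $a_t$ and $b_t$ in
		step~$t$. By Claim~\ref{claim:queue}~\ref{it:soon} and~\ref{it:late} it
		then intersects the second or the third part of~$e'$. So $e'$
		intersects every member of~$U$, and it is admissible.
		If~\eqref{eq:notboth} failed, then by~\eqref{eq:onecell} this pattern
		would be disjoint from~$Z$. This proves~\eqref{eq:notboth}.

		Add to $e_{t-1}(y,x)$ one of the cells $(t,a_t)$ and $(t,b_t)$ that is
		not in~$Z$. The new pattern is disjoint from~$Z$, so it is not
		admissible, and some member of $U$ avoids it. By
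		Claim~\ref{claim:decode}, this member has a seed $(y,x')$ with
		$x'_\tau=x_\tau$ for $\tau<t$, and in step~$t$ it rejects the added
		cell. Hence the new pattern is $e_t(y,x')$, which completes the
		induction.
	\end{proof}

	We apply Claim~\ref{claim:avoid} with $t=N$ to both halves. The two patterns
	use disjoint sets of rows, so their union is a pattern disjoint from~$Z$.
	By Claim~\ref{claim:decode} it is disjoint from exactly one member of~$U$,
	and thus it is admissible. This contradiction proves
	Proposition~\ref{prop:perm}.
\end{proof}

\subsection{Colourings without a small cover}
\label{sec:lower}

Let $U$ be given by Proposition~\ref{prop:perm} and set $K=|U|$. We read rows as
coordinates and columns as letters. Then permutations are words of length~$s$,
and patterns are words with some blank coordinates. A pair $(i,\lambda)$
\emph{hits} a word if the word has the letter $\lambda$ in coordinate~$i$.

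\begin{proof}[Proof of Theorem~\ref{thm:helly}]
	Take $s+1$ new \emph{dummy} letters. For every admissible pattern and every
	dummy letter, form a word by writing this letter into all blanks. Any $s$
	pairs avoid one dummy letter and, by Proposition~\ref{prop:perm}, one
	admissible pattern. So they do not hit all these words. On the other hand,
	each of the words meets all but at most one member of~$U$, whence any $K-1$
	of them meet a common member of~$U$. The desired hypergraph has the pairs
	as vertices and the words as edges.
\end{proof}

As in~\cite{BKS}, we spend one additional colour to pass from the hypergraph to
the random graph.

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:lower}]
	Let $s=r-1$. For a suitable absolute constant~$C$ we have $k'\leq K-1$ and,
	hence, $p\leq n^{-1/(K-1)}$. We define a set $E$ of words of length~$r$. For
	every admissible pattern and each of the $r$ dummy letters, it contains the
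	word obtained by writing this letter into all blanks and into
	coordinate~$r$. In addition, it contains the word
	$z=(\infty,\dots,\infty)$, where $\infty$ is another new letter. A pair
	that hits $z$ hits no other word in~$E$, and $s$ pairs cannot hit all the
	others. Therefore
	\begin{equation}\label{eq:nohit}
		\text{no $r$ pairs hit all words in $E$.}
	\end{equation}
	The $K$ words $(u,\infty)$ with $u\in U$ pairwise meet, and every word in
	$E$ meets all but at most one of them.

	Fix a set $S$ of $\lceil n^{1/K^2}\rceil$ vertices. Since
	\[
		|S|^2p=o(1)\qquad\text{and}\qquad
		n(|S|p)^K=O\big(n^{\frac1K-\frac1{K-1}}\big)=o(1)\,,
	\]
	a.a.s.\ $S$ is independent in $G(n,p)$ and every vertex has at most $K-1$
	neighbours in~$S$. Distribute the words from $E$ as evenly as possible
	over~$S$. Every other vertex can be given a word $(u,\infty)$ with $u\in U$
	that meets the words of all its neighbours in~$S$. We colour the edges as
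	in Fact~\ref{fact:colour}. Then the words on any monochromatic tree are hit
	by a single pair. By~\eqref{eq:nohit}, any $r$ monochromatic trees miss all
	vertices carrying some word from~$E$, and there are at least
	$\lfloor|S|/|E|\rfloor\geq n^{1/(2K^2)}$ of those.
\end{proof}

\begin{remark}
	The same words also bear on the minimum degree version of the problem,
	studied in~\cite{BD,BKS,DP}. Use every word from $E$ once, distribute the
	words $(u,\infty)$ evenly over the remaining vertices, and join two
	vertices whenever their words meet. This graph has minimum degree at least
	$(1-1/K)n-O_r(1)$, where $1/K=(2+o(1))2^{-r}$, and $G\ra\Sigma_r$ fails for
	it. Minimum degree $(1-2^{-r})n$ implies $G\ra\Sigma_r$ by~\cite{BKS}. So
	the term $2^{-r}$ is optimal up to a factor $2+o(1)$, even when colours may
	be repeated.
\end{remark}

\section{Extension for vertex disjoint trees}
\label{sec:disjoint}

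To prove Theorem~\ref{thm:disjoint} we replace monochromatic components by
robustly connected sets. Such sets can be made disjoint by assigning the
vertices to the colours at random, a device also used in~\cite{BD,KMS}.

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
	Let $k=2^{r-1}$ and
	\[
		M=(r+1)2^r,\qquad\ell=2rM^{k+1}+4\,,\qquad
		m=\lceil3r^\ell\ln n\rceil\,,\qquad\delta=\frac1{2rM^2}\,.
	\]
	Let $\gamma$ be given by Lemma~\ref{lem:BSG} for this~$\delta$, and let
	$q=C'm$ for a sufficiently large constant $C'=C'(r)$. By assumption
	$np^k\gg\ln n/p$. Chernoff's inequality and the union bound show that a.a.s.\
	in $G=(V,E)\in G(n,p)$ every $k$-set has at least $np^k/2$ joint
	neighbours, and any two disjoint sets of size at least $10\ln n/p$ are
	joined by an edge. We fix such a graph and an $r$-colouring of its edges.

	For every colour $i$ we define a graph $H_i$ on~$V$. Start with the edges
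	of colour~$i$. As long as two non-adjacent vertices are joined by $m$
	internally disjoint paths of length at most~$\ell$ in the present graph,
	add the edge between them. In the final graph~$H_i$, for any two distinct
	non-adjacent vertices $x$ and $y$ we can fix a set
	$W_i(x,y)\subseteq V\setminus\{x,y\}$ of size at most $\ell m$ that
	intersects every $x$-$y$-path of length at most~$\ell$.

	A \emph{block of colour $i$} is a maximal clique of $H_i$ with at least $m$
	vertices. Two vertices with $m$ joint neighbours in~$H_i$ are adjacent.
	Hence a set of at least $m$ vertices lies in at most one block of each
	colour.

	\begin{claim}\label{claim:trees}
		Given at most one block $K_i$ of each colour~$i$, there are vertex
		disjoint monochromatic trees of distinct colours in~$G$ that cover
		these blocks.
	\end{claim}
	\begin{proof}
		Label the vertices independently and uniformly with $1,\dots,r$. Since
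		$(1-r^{-\ell})^m\leq n^{-3}$, there is a labelling with two properties.
		Every given block $K_i$ contains a vertex $z_i$ with label~$i$. For
		every edge added to~$H_i$, one of the $m$ paths responsible for it has
		label~$i$ on all inner vertices. By induction along the construction,
		the ends of every edge of $H_i$ are then joined in~$G$ by a walk of
		colour~$i$ whose inner vertices have label~$i$.

		Let $C_i$ be the component of $z_i$ in colour~$i$ among the vertices
		with label~$i$. These components are disjoint, and every vertex of
		$K_i$ lies in $C_i$ or sends an edge of colour~$i$ to it. We take
		spanning trees of the $C_i$ and attach each remaining vertex of the
		blocks as a leaf to one of them.
	\end{proof}

	It remains to cover all but $O(\ln n)$ vertices by at most one block of
	each colour. Call a set $F$ of $M$ vertices \emph{generic} if it is
	disjoint from all sets $W_i(x,y)$ with $x,y\in F$.

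	\begin{claim}\label{claim:generic}
		Every generic set is a union $F_1\cup\dots\cup F_r$, where $F_i$ is a
		clique in~$H_i$.
	\end{claim}
	\begin{proof}
		Let $W$ be the union of the sets $W_i(x,y)$ over all $i$ and
		$x,y\in F$, so that $|W|=O(\ln n)$. Let $d_i$ denote the distance in
		$H_i-W$. For $x,y\in F$ we have $d_i(x,y)\leq1$ or $d_i(x,y)>\ell$.

		For every $k$-set $T\subseteq F$, the pigeonhole principle gives a set
		$Y_T\subseteq N(T)\setminus W$ of size at least $10\ln n/p$ on which the
		$rM$ functions $\min\{d_i(\cdot,x),\ell\}$ with $x\in F$ are constant.
		Altogether at most $rM^{k+1}$ constants occur, so some integer $\rho$
		with $2\leq\rho\leq\ell/2$ is not among them. To every
		$v\in F\cup\bigcup_TY_T$ we assign the word $\psi(v)$ with letters
		\[
			\psi(v)_i=\{x\in F\colon d_i(v,x)<\rho\}\,.
		\]
		None of the distances $d_i(v,x)$ in question equals~$\rho$. Hence, if
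		two such vertices are joined by an edge of colour~$i$, then their words
		agree in coordinate~$i$.

		All vertices in $Y_T$ have the same word~$u_T$, and it meets $\psi(x)$
		for every $x\in T$. Any two of the sets $Y_T$ intersect or are joined
		by an edge, so the words $u_T$ pairwise meet. By Lemma~\ref{lem:helly},
		one of them, say~$u$, meets $\psi(x)$ for every $x\in F$. Let
		$F_i=\{x\in F\colon\psi(x)_i=u_i\}$. For $x,y\in F_i$ we have
		$y\in\psi(y)_i=\psi(x)_i$ and, therefore, $d_i(x,y)\leq1$.
	\end{proof}

	A set $X$ of at least $q$ vertices is a \emph{cluster} if every block that
	contains at least $\gamma|X|$ vertices of~$X$ contains all of~$X$. Every
	set of at least $\gamma^{-r}q$ vertices contains a cluster. Indeed, as long
	as some block violates the condition, we pass to the intersection with this
	block. After $r+1$ such steps, at least $\gamma q\geq m$ vertices would lie
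	in $r+1$ distinct blocks, which is impossible. Consequently,
	\begin{equation}\label{eq:clusters}
		\text{all but at most $\gamma^{-r}q$ vertices belong to some cluster.}
	\end{equation}

	\begin{claim}\label{claim:dense}
		Let $X$ and $X'$ be clusters, possibly equal. If at least
		$\delta|X||X'|$ pairs in $X\times X'$ are edges of~$H_i$, then a block
		of colour~$i$ contains $X\cup X'$.
	\end{claim}
	\begin{proof}
		Apply Lemma~\ref{lem:BSG} to disjoint copies of $X$ and~$X'$ to obtain
		$A\subseteq X$ and $A'\subseteq X'$. Suppose that $a\in A$ and
		$a'\in A'$ are distinct and non-adjacent in~$H_i$. Then each of the
		walks provided by the lemma has an inner vertex in $W_i(a,a')$. So
		their number is at most $\ell m(|X|+|X'|)<\gamma|X||X'|$, a
		contradiction. It follows that two vertices of~$A$, or two vertices
		of~$A'$, have at least $\gamma q-2\geq m$ joint neighbours in~$H_i$.
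		Thus $A\cup A'$ is a clique. A block containing it contains the
		clusters $X$ and~$X'$.
	\end{proof}

	Consider any $2^r$ clusters, with repetitions allowed, and draw $r+1$
	vertices from each, independently and uniformly. These $M$ vertices fail to
	be distinct or fail to form a generic set with probability at most
	$(M^2+rM^3\ell m)/q<1/2$. By Claim~\ref{claim:dense}, with probability at
	most $rM^2\delta=1/2$ two of them are adjacent in some~$H_i$ although their
	clusters lie in no common block of colour~$i$. We fix an outcome for which
	neither happens and apply Claim~\ref{claim:generic}.

	A cluster lies in at most one block of colour~$i$. So if $|F_i|\geq2$, then
	all clusters from which the vertices of $F_i$ were drawn lie in the same
	block of colour~$i$. Moreover, for each of our clusters two of its $r+1$
	vertices belong to the same~$F_i$. Hence any $2^r$ clusters can be
	accommodated in at most one block of each colour, with each cluster lying
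	inside a single block.

	Finally, assign to every cluster the word whose $i$-th letter is the block
	of colour~$i$ containing it, or $*$ if there is none. We apply
	Lemma~\ref{lem:helly} to these words, where $U$ consists of all words whose
	$i$-th letter is a block of colour~$i$ or the empty set. This yields at
	most one block of each colour such that every cluster lies in one of them.
	Since $\gamma^{-r}q=O(\ln n)$, the theorem follows
	from~\eqref{eq:clusters} and Claim~\ref{claim:trees}.
\end{proof}

Two questions remain. The first is whether the exceptional set in
Theorem~\ref{thm:disjoint} can be avoided, which would show that the threshold
for $G(n,p)\ra\Pi_r$ is $n^{-(2+o(1))/2^r}$ as well. The second is for which~$r$
the threshold for $G(n,p)\ra\Sigma_r$ is exactly $(\ln n/n)^{1/2^{r-1}}$, as it
is for $r=2$ and $r=3$.

\begin{thebibliography}{99}

\bibitem{Al} N.~Alon, \emph{An extremal problem for sets with applications to
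graph theory}, J. Combin. Theory Ser.~A \textbf{40} (1985), 82--89.

\bibitem{BD} D.~Bal and L.~DeBiasio, \emph{Partitioning random graphs into
monochromatic components}, Electron. J. Combin. \textbf{24} (2017), Paper~1.18.

\bibitem{BB} D.~Brada\v c and M.~Buci\'c, \emph{Covering random graphs with
monochromatic trees}, Random Structures Algorithms \textbf{62} (2023),
545--563.

\bibitem{BKS} M.~Buci\'c, D.~Kor\'andi, and B.~Sudakov, \emph{Covering graphs
by monochromatic trees and Helly-type results for hypergraphs}, Combinatorica
\textbf{41} (2021), 319--352.

\bibitem{DP} F.~Di Braccio and V.~Patel, \emph{Monochromatic cycle partitions
of $r$-edge-coloured graphs with high minimum degree}, arXiv:2601.22117 (2026).

\bibitem{EHT} P.~Erd\H os, A.~Hajnal, and Zs.~Tuza, \emph{Local constraints
ensuring small representing sets}, J. Combin. Theory Ser.~A \textbf{58} (1991),
78--84.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random graphs},
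Wiley-Interscience, New York, 2000.

\bibitem{KMMS} Y.~Kohayakawa, W.~Mendon\c ca, G.~O. Mota, and B.~Sch\"ulke,
\emph{Covering $3$-edge-colored random graphs with monochromatic trees}, SIAM
J. Discrete Math. \textbf{35} (2021), 1447--1459.

\bibitem{KMS} Y.~Kohayakawa, G.~O. Mota, and M.~Schacht, \emph{Monochromatic
trees in random graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{166}
(2019), 191--208.

\bibitem{Lo} L.~Lov\'asz, \emph{Flats in matroids and geometric graphs},
Combinatorial surveys, Academic Press, London, 1977, pp.~45--86.

\bibitem{SW} A.~Scott and E.~Wilmer, \emph{Combinatorics in the exterior
algebra and the Bollob\'as Two Families Theorem}, J. Lond. Math. Soc.
\textbf{104} (2021), 1812--1839.

\bibitem{SSV} B.~Sudakov, E.~Szemer\'edi, and V.~H. Vu, \emph{On a question of
Erd\H os and Moser}, Duke Math. J. \textbf{129} (2005), 129--155.

\bibitem{TV} T.~Tao and V.~H. Vu, \emph{Additive combinatorics}, Cambridge
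University Press, Cambridge, 2006.

\end{thebibliography}

\end{document}
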